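# Monte Carlo generation of fully unintegrated DGLAP evolution with unit weights, at NLO and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exclusive QCD evolution of the initial-state ladder beyond the leading order (LO) has so far relied on Monte Carlo weights. We give an algorithm that generates such a ladder with unit weights, at any order, including quark-gluon transitions and spin correlations. A vetoed emission removes a group of partons from the event and is repeated at the same final $x$ and flavour. We prove that the exclusive distribution is reproduced exactly whenever it is non-negative, and we bound the deviation otherwise. If the inclusive kernel is non-negative, DGLAP evolution holds exactly at all scales, and backward evolution can be used. The exclusive kernels are an input. For the next-to-leading order (NLO) $C_F^2$ ladder we verify the assumptions explicitly and show that the existing weight can be negative. For this ladder we also give a simpler unit-weight algorithm, with quadratic cost and an error $O(\alpha_s^3\ln Q)$ independent of the soft cut-off.

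---

Precision measurements at the LHC call for parton shower Monte Carlo (MC) programs whose initial-state ladder is correct beyond LO in the full multiparton phase space. Kusina, Jadach, Skrzypek and Slawinska [1,2] built such a ladder for the non-singlet NLO evolution by reweighting the LO one. They observed numerically that the weight is positive and that NLO DGLAP evolution is recovered. Why is it hard to dispense with the weight? The obstacles are that (A) the subtracted kernels are negative in part of the phase space, (B) a negative term is compensated only by other emission histories of the same partons, (C) truncating the sum over histories spoils the exact agreement with DGLAP [3], and (D) in the singlet case azimuthal correlations extend over any distance in rapidity.

Later implementations of spacelike NLO kernels [4] use weighted veto algorithms [5], whose variance can be reduced by resampling [6]. Unit weights were reached by van Beekveld et al. [7] for *timelike non-singlet* collinear evolution, with numerical tests at $C_A=2C_F$. This is the closest result to ours. Other recent work concerns double-soft corrections [8], positive NLO matching [9], second-order showers in $e^+e^-$ annihilation [10], and branching with inclusive NNLO kernels [11]. The gains of the present scheme are:

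(a) unit weights for the spacelike ladder at any order, with flavour and spin;

(b) exact DGLAP evolution for every non-negative inclusive kernel;

(c) a proven error bound for all bounded exclusive observables at once;

(d) compatibility with backward evolution, a question raised in ref. [12].

The construction borrows from reverse jumps for master equations with negative rates [13] and from the involution principle of Garsia and Milne [14]. Reclustering of events is familiar from unitarised merging [15], and cancellation between histories of the same event underlies ref. [16]. All our results are analytical.

Let us begin with the $C_F^2$ ladder of ref. [1]. A gluon $k$ has a light-cone fraction $\alpha$ and an angular variable $a=k_\perp/\alpha$, written as a complex number. We label it by $t=\ln(|a|/q_0)\in[0,L]$, an azimuth $\phi$ and a splitting variable $z<1-\delta$, with $dk=dt\,dz\,d\phi/2\pi$. Ordering in $t$ gives $\alpha_i=(1-z_i)\prod_{j<i}z_j$. The $n$-gluon density is

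$$
e^{-S}\prod_{i=1}^nK_1(k_i)\;Z,\qquad Z=\sum_{\text{pairings}}\ \prod_{\{i,j\}}W(k_i,k_j). \tag{1}
$$

The sum runs over all sets of disjoint pairs, including the empty set, and $e^{-S}$ is the Sudakov form factor. The kernel $K_1$ is the LO density $\rho=C_F(\alpha_s/\pi)(1+z^2)/(1-z)$ times the virtual correction. We read the pair variables of ref. [1] as those of two adjacent emissions with the given labels. Below, $\bar\alpha$ is the largest value of $\alpha_s/\pi$ along the ladder.

To obtain $W$, take $|a_1|<|a_2|$ and put $\alpha_1=1-z_1$, $\alpha_2=z_1(1-z_2)$, $z=z_1z_2$, and

$$
S_i=\alpha_i|a_i|^2,\qquad \xi=\alpha_1\alpha_2\bar a_1a_2,\qquad D=(1-\alpha_2)S_1+(1-\alpha_1)S_2+\xi+\bar\xi .
$$

The abelian triple-collinear function [17], crossed to the initial state, replaces the LO factor $(1+z_1^2)(1+z_2^2)$ by

$$
B=1+z^2+\Big\{\big[z(1-\alpha_1)+(1-\alpha_2)^3\big]\frac{S_1}{D}-z\alpha_1\alpha_2\frac{S_1^2}{D^2}+(1\leftrightarrow2)\Big\}.
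$$

Define $A_1=[zS_1+(1-\alpha_1)^2S_2+(1-\alpha_1)\xi]/D$, and $A_2$ by $1\leftrightarrow2$. The relations $|\xi|^2=\alpha_1\alpha_2S_1S_2$ and $(1-\alpha_1)(1-\alpha_2)=z+\alpha_1\alpha_2$ give

$$
|A_1|^2=\frac{z(1-\alpha_1)S_1+(1-\alpha_1)^3S_2}{D}-z\alpha_1\alpha_2\frac{S_1^2}{D^2}.
$$

Hence $B=1+z^2+|A_1|^2+|A_2|^2$, and

$$
W=\frac{|A_1|^2+|A_2|^2-z_1^2-z_2^2}{(1+z_1^2)(1+z_2^2)}\ \ge\ -\frac12 . \tag{2}
$$

Although $1+W$ is positive, $Z$ need not be. For $a_1=a_2$ and $z_1=z_2=2/3$ one finds $A_1=8/15$ and $A_2=29/45$, so $W=-c$ with $c=383/4225$. Seven such gluons have $x\simeq0.059$ and

$$
Z=1-21c+105c^2-105c^3\simeq-0.119 .
$$

By continuity $Z<0$ on an open set, for every value of the coupling. Such events are rare, but the positivity observed in ref. [1] is not exact. This is in line with the theory of Gauss–Poisson processes [18], where a distribution of the form (1) is a probability law only for a non-negative pair term.

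We now define the ladder in the generality we need. A *record* $\omega$ is a finite set of emitted partons, labelled as above and by flavour. Its largest time is $t(\omega)$. Given the initial parton, the record fixes the state $Y=(f,x)$ of the spacelike parton, where $f$ is the flavour and $x=x_{\rm in}\prod z_i$.

One step of the ladder adds a *cluster* $c$ of partons: at most two at NLO, and at most $\nu+1$ at N$^\nu$LO. The step takes place at the time $t(c)$, and the other partons of $c$ may lie anywhere earlier. We write $dc_t$ for the measure on clusters with $t(c)=t$. The pair $u(c)$ consists of the outgoing flavour and the product of the $z_i$ in $c$.

The exclusive kernel $K(c)$ depends on the incoming flavour. It acts linearly on the $2\times2$ Hermitian spin matrix of the spacelike parton, as in refs. [19]. For Eq. (1) all matrices are numbers, and $K$ equals $K_1$ or $K_2=K_1K_1W$. We write $K=K^+-K^-$, where both maps preserve positivity and

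$$
\int dc_t\;\delta(u-u(c))\,{\rm Tr}\,K^\pm(c)A=p^\pm_t(u|f)\,{\rm Tr}A . \tag{3}
$$

Such a splitting always exists. Take $K^-(c)A=\lambda(c)({\rm Tr}A)\mathbb 1$, with the least $\lambda\ge0$ that makes $K^+$ positive. Then Eq. (3) is evident for $K^-$, and it holds for $K$ by azimuthal symmetry and parity.

The inclusive kernel is $P=p^+-p^-$. We assume that the rates $\int p^\pm du$ are bounded and put

$$
R=\int P\,du,\qquad \kappa=\sup_{t,f}\int p^-du .
$$

Taking $R$ as the Sudakov rate expresses the fermion number sum rule. In the singlet case it expresses the momentum sum rule, with a factor $z$ included in $K$. Since the LO kernel is positive, $\kappa=O(\bar\alpha^2)$.

The exclusive ladder is the matrix density $m_t(\omega)$ that starts from the empty record with unit trace and obeys

$$
\begin{aligned}
\partial_tm_t(\omega)&=-R\,m_t(\omega)\quad\text{for }t>t(\omega),\\
m_{t(\omega)}(\omega)&=F(\omega)\equiv\sum_{c\subset\omega,\ t(c)=t(\omega)}K(c)\,m_{t(\omega)}(\omega\setminus c).
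\end{aligned}\tag{4}
$$

Iteration expresses $m_t(\omega)$ as a sum over *histories*, that is, partitions of $\omega$ into clusters. Eq. (1) is a special case. By Eq. (3), ${\rm Tr}\,m_t$ has total integral one, and its distribution in $Y$ solves the DGLAP equation with kernel $P$.

We also need a positive version of the ladder. Write a spin matrix as $A=b_0+\mathbf b\cdot\boldsymbol\tau$, with Pauli matrices $\boldsymbol\tau$. Its trace norm is $\|A\|_1=2\max(|b_0|,|\mathbf b|)$. Let $\Pi$ replace $b_0$ by $\max(b_0,|\mathbf b|)$; on numbers it takes the positive part. Then $\Pi A\ge0$, positive matrices are unchanged, and

$$
\|\Pi A-\Pi A'\|_1\le\|A-A'\|_1 . \tag{5}
$$

Define $\tilde m$ by Eq. (4) with $\Pi\tilde F$ in place of $F$, where $\tilde F$ is the same sum built from $\tilde m$. The failure of positivity of the original ladder is measured by

$$
\mathcal N=\int_{t(\omega)\le L}d\omega\;\|\Pi F(\omega)-F(\omega)\|_1 .
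$$

For densities, $\|\cdot\|$ denotes the trace norm integrated over records.

The algorithm uses $P_\pm=\max(\pm P,0)$ and

$$
j^\pm(\omega,c)={\rm Tr}\,K^\pm(c)\tilde m_t(\omega),\qquad
J^\pm(\omega')=\sum_{c\subset\omega',\ t(c)=t(\omega')}j^\pm(\omega'\setminus c,c).
$$

Starting from the empty record, it proceeds as follows.

1. Generate the next time $t$ and the pair $u$ with the rate $P_+$. Stop if $t>L$.
2. With probability $P_-/(p^++P_-)$, keep $\omega$ and return to step 1. Otherwise draw a cluster $c$ with the given $t$ and $u$, with density proportional to $j^+(\omega,c)$, and form $\omega'=\omega\cup c$.
3. With probability $\max(0,1-J^-(\omega')/J^+(\omega'))$, accept $\omega'$ as the new record and return to step 1.
4. Otherwise choose $c'\subset\omega'$ with $t(c')=t$, with probability $j^-(\omega'\setminus c',c')/J^-(\omega')$. Set $\omega=\omega'\setminus c'$ and $u=u(c')$, and return to step 2 at the same $t$.

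The new element is step 4. A vetoed event is not discarded. Instead, one of its negative clusters, which may contain partons generated much earlier, is removed and emitted anew.

Let us first examine the vertex at the top of the ladder, at a fixed $t$. Put $\sigma={\rm Tr}\,\tilde m_t$.

**Lemma.** *Let pairs $(\omega,u)$ enter step 2 with the density $s=\sigma P_+$. Then the loop of steps 2–4 ends with probability one, and the total rate of vetoes is at most $\kappa\|\tilde m_t\|$. The exit density is at most $\sigma\int P_-du$ through step 2, and at most ${\rm Tr}\,\Pi\tilde F$ through step 3.*

*Proof.* Let $\mathcal T$ be the positive linear operator that takes an input density of step 2 to the density returning to step 2 after one veto. Consider the larger input

$$
h=\sigma(P_++p^-)=\sigma(p^++P_-).
$$

Step 2 lets the part $\sigma P_-$ exit. By Eq. (3) it turns the remainder into the density $j^+(\omega,c)$, so $\omega'$ is proposed with density $J^+(\omega')$. The accepted density is

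$$
\max(0,J^+-J^-)=\max(0,{\rm Tr}\,\tilde F)\le{\rm Tr}\,\Pi\tilde F .
$$

The vetoed density is $\min(J^+,J^-)\le J^-$. Step 4 therefore produces $(\omega,c')$ with density at most $j^-(\omega,c')$. Integrating over $c'$ at fixed $u$ gives $\mathcal Th\le\sigma p^-=h-s$. Hence, for every $N$,

$$
\sum_{n=0}^{N-1}\mathcal T^ns\le\sum_{n=0}^{N-1}\mathcal T^n(h-\mathcal Th)\le h .
$$

All passages through step 2 together are thus dominated by $h$, and the exits are dominated by those just computed. Moreover $\sum_{n\ge1}\mathcal T^ns\le\mathcal Th\le\sigma p^-$, whose integral is at most $\kappa\|\tilde m_t\|$. A finite rate of vetoes implies that the loop ends. ∎

The result extends from the top vertex to the entire ladder. Let $\mu_t$ be the probability law of the generated record.

**Theorem 1.** *All events have weight one, and the following holds.*

*(i) The exclusive distribution satisfies*

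$$
\|\mu_L-{\rm Tr}\,m_L\|\le2e^{2\kappa L}\mathcal N . \tag{6}
$$

*In particular, a non-negative ladder is generated exactly.*

*(ii) If $P\ge0$, then $Y(t)$ is exactly the Markov chain of the DGLAP equation with kernel $P$, whatever the value of $\mathcal N$.*

*(iii) The mean number of vetoes per event is at most $\kappa L(1+e^{2\kappa L}\mathcal N)$.*

*Proof.* By the definition of $\tilde m$, the density $\sigma$ loses at the rate $\int P_+du$, regains $\sigma\int P_-du$ on old records, and gains ${\rm Tr}\,\Pi\tilde F$ on new ones. The algorithm has the same loss rate. By the Lemma, its gains from any input bounded by $\sigma$ are no larger. Induction on the number of executions of step 1 gives $\mu_t\le{\rm Tr}\,\tilde m_t$. The Lemma then also shows that every loop ends. The rates are bounded, so $\mu_t$ has total probability one.

Next put $\Delta=\tilde m-m$. By Eq. (5),

$$
\|\Pi\tilde F-F\|_1\le\|\tilde F-F\|_1+\|\Pi F-F\|_1 .
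$$

Positivity of the maps gives $\|K^\pm A\|_1\le{\rm Tr}\,K^\pm|A|$. By Eq. (3), the first term therefore adds to $\|\Delta\|$ at a relative rate of at most $\int(p^++p^-)du\le R+2\kappa$. The Sudakov factor removes the rate $R$. Gronwall's inequality yields

$$
\|\Delta_t\|\le e^{2\kappa L}\mathcal N\qquad(t\le L).
$$

Since ${\rm Tr}\,m_t$ integrates to one, $\|\tilde m_t\|\le1+\|\Delta_t\|$. Together with the Lemma this proves (iii). The domination of $\mu_L$ gives

$$
\|\mu_L-{\rm Tr}\,\tilde m_L\|=\|\tilde m_L\|-1\le\|\Delta_L\|,
$$

and the triangle inequality proves (i).

For (ii), note that there is no exit through step 2 when $P\ge0$. Step 4 removes $c'$, and step 2 then adds a cluster with the same $u(c')$. Every proposal in the loop thus has the value of $Y$ selected in step 1. That selection has the rate $P$ and depends on the record only through $Y$. ∎

Property (ii) answers the question about backward evolution. The path $Y(t)$ does not depend on the rest of the record. It can be generated first, by the usual backward algorithm [20] with parton distributions evolved with the same $P$. Steps 2–4 are then run forward along this path. The result is the law $\mu_L$ conditioned on the $x$ and flavour entering the hard process.

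The condition $P\ge0$ is necessary for (ii), because $P\,dt$ is then a transition probability. For a signed $P$, the inclusive distribution still obeys the bound (6).

Unit weights could also be obtained by generating a whole ladder with $K^++K^-$ and rejecting at the end. For one flavour, constant rates and $\mathcal N=0$, this has efficiency $e^{-2\kappa L}$, and it does not give (ii). Our algorithm needs at most $\kappa L$ extra proposals on average in the same situation.

How large is $\mathcal N$? Let $d(c)$ be the extent of a cluster in $t$. Let $|K|(c)$ be the operator norm of $K^++K^-$, maximised over incoming flavours. For an N$^\nu$LO ladder, $\nu\ge1$, we make two assumptions.

**(H1)** For some $\gamma>0$, the clusters of $n\le\nu+1$ partons obey $\int dc_t\,e^{\gamma d(c)}|K|(c)\le C\bar\alpha^n$.

Set $\ell=(\nu/\gamma)\ln(1/\bar\alpha)$, with $\bar\alpha$ so small that $1\le\ell\le1/\bar\alpha$. Cut a record into *groups* at all gaps in $t$ longer than $\ell$. Let $T(g)$ be the sum over the histories of a group $g$, with Sudakov factors from its first parton to its last.

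**(H2)** For groups of at most $\nu+1$ partons, $T=T^++E$, where $T^+$ preserves positivity and $\int dg_t\,|E|(g)\le C\bar\alpha^{\nu+2}\ell^{\nu+1}$. Here $|E|$ is the operator norm, maximised over flavours.

The first assumption says that the kernels are properly subtracted. The second says that the few-parton cross sections are positive to the accuracy with which they are known.

**Theorem 2.** *Under (H1) and (H2), for $\bar\alpha L\le\Lambda$,*

$$
\|\mu_L-{\rm Tr}\,m_L\|\le C'\,\bar\alpha^{\nu+2}\ell^{\nu+1}(L+\ell), \tag{7}
$$

*where $C'$ depends only on $C,\gamma,\nu$ and $\Lambda$.*

For $L\sim1/\bar\alpha$ the N$^\nu$LO terms are of size $\bar\alpha^\nu$. The error (7) is smaller by one power of the coupling, up to logarithms.

*Proof.* By Eq. (5), $\|\Pi F-F\|_1\le2\|F-G\|_1$ for any $G\ge0$. It suffices to construct such a $G$ close to $F$ and apply Eq. (6). Products of Sudakov factors are at most $e^{\kappa L}=O(1)$. The integral of $\prod|K|$ over all histories is at most $\exp\int|K|=e^{O(\bar\alpha L)}=O(1)$.

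First, histories containing a cluster with $d(c)>\ell$ contribute $O(L\bar\alpha^2e^{-\gamma\ell})=O(L\bar\alpha^{\nu+2})$, by (H1).

Second, consider records with a group of at least $\nu+2$ partons, and put $G=0$ for them. In a history without long clusters, $\nu+2$ of these partons belong to clusters whose times $t(c)$ lie in a common window $[i\ell,(i+\nu+3)\ell]$, with integer $i$. There are at most $L/\ell+1$ windows. Fix one, and multiply each parton of the clusters in it by $(\bar\alpha\ell)^{-1}\ge1$. By (H1), the integral over all histories grows by a factor of at most

$$
\exp\Big[C(\nu+3)\sum_{n=1}^{\nu+1}\ell^{1-n}\Big]=O(1).
$$

The histories in question were multiplied by at least $(\bar\alpha\ell)^{-\nu-2}$. Summed over windows, their original contribution is therefore $O\big((L/\ell+1)(\bar\alpha\ell)^{\nu+2}\big)$.

Third, consider the remaining records. A cluster joining two groups is long and has already been counted. The other histories sum to a product of the maps $T(g)$ and Sudakov factors. Let $G$ be this product with every $T$ replaced by $T^+$. By (H1), groups of $n$ partons have $\int dg_t\,|T|=O(\bar\alpha^n\ell^{n-1})=O(\bar\alpha)$. The terms with at least one factor $E$ thus contribute at most $e^{O(\bar\alpha L)}\,CL\bar\alpha^{\nu+2}\ell^{\nu+1}$.

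Adding the three contributions gives Eq. (7). ∎

The recursion for $\tilde m$ may visit all $2^n$ subsets of an $n$-parton record, and $C'$ depends on the soft cut-off through $C$. Both drawbacks can be removed for a ladder of the form (1).

Assume $K_1\ge0$, $W\ge-1$ and $P\ge0$. Put $w=\max(-W,0)$ and $K^-=K_1K_1w$. Let $Q_z$ be the distribution $K^+$ at fixed $t$ and $z$, normalised to one. The simplified algorithm is:

1. Generate $(t,z)$ with the rate $P$ and draw a cluster from $Q_z$. Accept it if it is a pair.
2. If it is a single gluon $k$, compute $w_j=w(k,j)$ for $j\in\omega$ and $\Sigma=\sum_jw_j$. Veto $k$ with probability $\min(1,\Sigma)$.
3. After a veto, delete one gluon $j$, chosen with probability $w_j/\Sigma$. Add a cluster drawn from $Q_{zz_j}$, without further tests.

This takes at most two proposals and $n$ evaluations of $W$ per step. Define

$$
\eta=\sup_k\int dj\,K_1(j)|W(k,j)|,\qquad\theta=\sup\frac{p^-}{p^+}.
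$$

**Theorem 3.** *The simplified algorithm has unit weights, and $x(t)$ is exactly the DGLAP chain with kernel $P$. If $\eta\le1$, then*

$$
\|\mu_L-m_L\|\le\kappa L\,e^{2\kappa L}\,(4\theta+7\eta). \tag{8}
$$

*Proof.* Step 3 preserves $x$, which proves the first claim.

Let $\mathcal G_t$ be the generator of the algorithm. Markov evolution does not increase the norm, so Duhamel's formula gives

$$
\|\mu_L-m_L\|\le\int_0^Ldt\,\|\mathcal G_tm_t-\partial_tm_t\| .
$$

The loss terms cancel, and we compare the gain terms. Write $m\circ K$ for the result of adding a cluster distributed with $K$ to a record distributed with $m$. Put $b=P/p^+\in[1-\theta,1]$ and $v_j=w_j/\max(1,\Sigma)$. The gain of the algorithm is

$$
m\circ(bK^+)+\int dk_t\,bK_1(k)\int d\omega\,m(\omega)\sum_{j\in\omega}v_j\,V(\omega\setminus j,j,k). \tag{9}
$$

Here $V(\omega,j,k)$ is the law of $\omega$ extended by a cluster from $Q_{z_jz_k}$, minus the point mass at $\omega\cup\{j,k\}$. Thus $\|V\|\le2$.

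Make two replacements in the second term: first $bv_j\to w_j$, and then $m(\omega\cup j)\to K_1(j)m(\omega)$. Eq. (9) becomes

$$
m\circ(bK^+)+m\circ\Big(\frac{p^-}{p^+}K^+\Big)-m\circ K^-=m\circ K,
$$

which is the gain term of the ladder. It remains to bound the two changes.

We have $|m|\le m^a$, where $m^a$ is Eq. (1) with $|W|$ in place of $W$. This is a Poisson distribution of singles and pairs, multiplied by a factor of at most $M=e^{2\kappa L}$. Its one- and two-gluon inclusive densities are therefore at most

$$
M(1+\eta)K_1\qquad\text{and}\qquad M\big[(1+\eta)^2+|W|\big]K_1K_1 .
$$

Since $0\le w_j\le1$, we have $0\le\prod_j(1-w_j)\le1-\Sigma+\sum_{i<j}w_iw_j$. It follows that

$$
\sum_j(w_j-bv_j)\le\theta\Sigma+\max(0,\Sigma-1)\le\theta\Sigma+\sum_{i<j}w_iw_j .
$$

Using $\int dk_t\,dj\,K_1K_1w\le\kappa$, the first replacement costs at most

$$
M\kappa\big[2\theta(1+\eta)+\eta(1+\eta)^2+\eta\big].
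$$

For the second replacement, Eq. (1) gives

$$
m(\omega\cup j)-K_1(j)m(\omega)=K_1(j)\sum_{i\in\omega}W(i,j)\,m(\omega\setminus i).
$$

This costs at most $2M\kappa\eta$. For $\eta\le1$ the two costs add up to at most $M\kappa(4\theta+7\eta)$, and Eq. (8) follows. ∎

Let us check the assumptions for the matrix element (2), at $x\ge x_0$ with any fixed $x_0>0$. Only clusters with $z\ge x_0$ enter such events. Below $x_0$ we may drop the pairs and use a multiple of $\rho$ with the same total rate. Direct subtraction gives

$$
\begin{aligned}
D\,(A_1-z_1)&=-\alpha_1\alpha_2S_1-z_1\bar\xi,\\
z_1D\,(A_2-z_2)&=\alpha_1\alpha_2\big[(1-\alpha_2)S_1+\bar\xi\,\big]-z\xi,\\
D&=z(S_1+S_2)+|\alpha_1a_1+\alpha_2a_2|^2 .
\end{aligned}\tag{10}
$$

Put $r=|a_1/a_2|\le1$. The first two right-hand sides have modulus at most $\alpha_1\alpha_2r|a_2|^2$. Hence

$$
|A_i-z_i|\le\frac{\chi}{z^2},\qquad \chi=\frac{\alpha_1\alpha_2\,r}{\alpha_1r^2+\alpha_2}\le\frac14 .
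$$

With constants depending only on $x_0$, we obtain $|W|\le C\chi$ and

$$
\int\frac{dr}{r}\,|W|\le C\,\frac\pi2\sqrt{\alpha_1\alpha_2}\le C\,\frac\pi2\sqrt{(1-z_1)(1-z_2)} .
$$

The square roots make both soft poles integrable. The pair contribution to $p^\pm(z)$ is bounded by a constant times

$$
\bar\alpha^2\int\frac{dz_1dz_2\,\delta(z-z_1z_2)}{\sqrt{(1-z_1)(1-z_2)}}\le\frac{\pi\bar\alpha^2}{\sqrt z}.
$$

Now prescribe any NLO kernel with $P/\rho=1+O(\bar\alpha)$ uniformly on $[x_0,1)$, a property which the $C_F^2$ kernel [21] has. Take $K_2=\rho\rho W$, and let $K_1$ be $P$ minus the integral of $K_2$ at fixed $t$ and $z$. Then $K_1/\rho=1+O(\bar\alpha)$. For small $\bar\alpha$, Eq. (2) ensures that the pair function $K_2/(K_1K_1)$ is at least $-1$. The estimates above give $\eta,\theta=O(\bar\alpha)$ and $\kappa=O(\bar\alpha^2)$, independently of $\delta$.

Theorem 3 therefore yields unit-weight events that obey the prescribed NLO evolution exactly. For $\bar\alpha^2L\lesssim1$, their distance from the exclusive ladder is $O(\bar\alpha^3L)$, uniformly as $\delta\to0$. The same estimates apply to the convention $K_2=K_1K_1W$ of ref. [1], whose virtual factor is also $1+O(\bar\alpha)$.

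We turn to the $C_AC_F$, $n_f$ and singlet contributions. Theorem 1 does not depend on what a parton label contains. A label may include the final-state cascade introduced in ref. [1] for the last rung, and the algorithm then treats all rungs in this way.

For Theorem 2 at NLO we work at fixed resolution. On the domain $z_i<1-\delta$, $z_1z_2\ge x_0$, take

$$
K_2(k_1,k_2)=\Theta\big(|a_1-a_2|>r_0|a_2|\big)\,K_{\rm tree}(k_1,k_2)-K_{\rm LO}(k_2)K_{\rm LO}(k_1).
$$

Here $K_{\rm tree}$ is the spin-dependent $1\to3$ splitting density, which preserves positivity because it is a sum of squared amplitudes. Loops and unresolved pairs are counted in $K_1$. We take this one-parton kernel as given, and assume that it is positive and that $\int dk_t|K_1-K_{\rm LO}|=O(\bar\alpha^2)$.

On this domain, all propagator denominators except the one collinear to $k_1$ are bounded below by a multiple of $|a_2|^2$. For $D$ this follows from Eq. (10). Thus $K_{\rm tree}$ is bounded. By the collinear factorisation of tree amplitudes, it differs from the LO product by $O(r)$ as $r\to0$. The spin matrices are essential here, because the LO product must contain the long-range azimuthal terms. This proves (H1) for any $\gamma<1$.

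For a group of two partons, the LO product cancels between the two histories and leaves $T=\Theta K_{\rm tree}+E$. The remainder comes from $K_1-K_{\rm LO}$ and from Sudakov factors $1+O(\bar\alpha\ell)$. Its integral is therefore $O(\bar\alpha^3\ell^2)$. Single partons, and pairs outside the domain, have positive $T$. This proves (H2), so Eq. (7) holds with $\nu=1$ in every flavour channel.

To summarise, negative multiparton kernels do not require weighted events in the initial-state ladder. The exclusive distribution can be generated exactly when it is non-negative, and to its nominal accuracy under (H1) and (H2). Exact DGLAP evolution and backward generation hold for every non-negative inclusive kernel.

We have not calculated the one-loop kernels of the non-abelian and singlet channels, nor any kernel beyond NLO. The sign of $P$ in those channels depends on the factorisation scheme and has to be checked there. Independence of the soft cut-off is proved only for the $C_F^2$ ladder, and wide-angle soft logarithms are not addressed. The next step is a numerical implementation for DIS and $W/Z$ production.

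**References**

[1] A. Kusina, S. Jadach, M. Skrzypek, M. Slawinska, arXiv:1012.0712.

[2] S. Jadach, M. Skrzypek, arXiv:0905.1399; S. Jadach, A. Kusina, M. Skrzypek, M. Slawinska, arXiv:1007.2437.

[3] S. Jadach, A. Kusina, W. Płaczek, M. Skrzypek, arXiv:1310.6090.

[4] S. Höche, F. Krauss, S. Prestel, arXiv:1705.00982; S. Höche, S. Prestel, arXiv:1705.00742.

[5] S. Plätzer, M. Sjödahl, arXiv:1108.6180; L. Lönnblad, arXiv:1211.7204.

[6] J. Olsson, S. Plätzer, M. Sjödahl, arXiv:1912.02436.

[7] M. van Beekveld, M. Dasgupta, B. K. El-Menoufi, J. Helliwell, P. F. Monni, G. P. Salam, arXiv:2409.08316.

[8] M. van Beekveld et al., arXiv:2406.02661 and arXiv:2611.38143.

[9] M. van Beekveld et al., arXiv:2504.05377.

[10] Z. Nagy, D. E. Soper, arXiv:2605.11792.

[11] H. Jung, arXiv:2611.32720.

[12] S. Jadach, A. Kusina, M. Skrzypek, M. Slawinska, arXiv:1102.5083.

[13] J. Piilo, S. Maniscalco, K. Härkönen, K.-A. Suominen, Phys. Rev. Lett. 100 (2008) 180402.

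[14] A. M. Garsia, S. C. Milne, J. Combin. Theory A 31 (1981) 289.

[15] L. Lönnblad, S. Prestel, arXiv:1211.4827.

[16] P. Shyamsundar, arXiv:2502.08052.

[17] S. Catani, M. Grazzini, Phys. Lett. B 446 (1999) 143.

[18] D. S. Newman, J. Appl. Prob. 7 (1970) 338; R. K. Milne, M. Westcott, Adv. Appl. Prob. 4 (1972) 151.

[19] J. C. Collins, Nucl. Phys. B 304 (1988) 794; I. G. Knowles, Nucl. Phys. B 304 (1988) 767.

[20] T. Sjöstrand, Phys. Lett. B 157 (1985) 321.

[21] G. Curci, W. Furmanski, R. Petronzio, Nucl. Phys. B 175 (1980) 27.
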